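\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ld}{\backslash}
\newcommand{\cl}{\mathbin{:}}
\newcommand{\HH}{\mathsf H}
\newcommand{\VV}{\mathsf V}
\newcommand{\Vo}{\mathsf V_{\mathrm{odd}}}
\newcommand{\op}{\mathrm{op}}

\title{The Holland embedding theorem for residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holland's theorem represents every lattice-ordered group by automorphisms of a chain. In the absence of inverses, the place of the automorphism group is taken by the residuated lattice $\Q(C)$ of all join-preserving self-maps of a complete chain $C$. We determine which residuated lattices embed in some $\Q(C)$ with both residuals preserved. They form a variety, for which we give a basis of eight equations. A cyclic involutive residuated lattice embeds, with its involution, if and only if it is distributive and satisfies $x\wedge x'\le 0\le 1$. The commutative chains with this property are the odd or even involutive FL$_e$-chains. Every countable odd algebra with this property embeds in $\Q([0,1])$, and hence in the Dedekind completion of the automorphism group of the real line. The three varieties involved have the finite model property and coNP-complete equational theories.
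\end{abstract}

\section{Introduction}

Three classical theorems represent ordered groups by functions. Hahn \cite{Hahn} embedded every totally ordered abelian group in a lexicographically ordered group of real-valued functions. Conrad, Harvey and Holland \cite{CHH} extended this to abelian lattice-ordered groups. Holland \cite{Holland} embedded every lattice-ordered group, commutative or not, in the automorphism group of a chain. Jenei \cite{JeneiHahn} showed that Hahn's theorem can do without inverses: it extends to odd involutive commutative residuated chains with finitely many idempotents. He later described all odd or even involutive commutative residuated chains by direct systems of abelian groups \cite{JeneiGroup}. These two results still need a linear order, commutativity and an involution. Here all three are given up along with the inverses, and it is Holland's theorem that is extended. We find exactly which residuated lattices are algebras of join-preserving maps of a chain.

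Residuated lattices are the algebras of substructural logics \cite{GJKO}, and several Holland-type theorems for them are known. Anderson and Edwards \cite{AE} represented distributive lattice-ordered monoids by isotone maps of a chain. Paoli and Tsinakis \cite{PT} and Galatos and Hor\v c\'ik \cite{GH} gave versions for residuated lattices. These embeddings respect multiplication and the lattice operations, but the residuals of the algebra are in general not the residuals of the maps; in \cite{GH} they are recovered by means of an interior operator. The difficulty disappears for distributive lattice-ordered pregroups, where residuation is multiplication by an adjoint \cite{GH,GG}. The algebras of all join-preserving maps have also been studied in their own right, by Gouveia and Santocanale \cite{GS} for finite chains and $[0,1]$, and by van Gool, Guatto, Metcalfe and Santschi \cite{warps} for $\omega+1$. Santocanale \cite{San} observed that distributivity is necessary in any extension of Holland's theorem of this kind to involutive residuated lattices. To our knowledge, no necessary and sufficient condition has been given, with or without an involution.

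\begin{definition}
A \emph{residuated lattice} $\A=(A,\wedge,\vee,\cdot,\ld,/,1)$ is a lattice and a monoid in which
\[ ab\le c\iff a\le c/b\iff b\le a\ld c. \]
Multiplication binds more strongly than the other binary operations. We write $a^*=1/a$ and $a_*=a\ld1$. Reversing the multiplication gives the residuated lattice $\A^\op$. We call $\A$ \emph{prelinear} if it satisfies
\[ (1\wedge a/b)\vee(1\wedge b/a)=1,\qquad (1\wedge a\ld b)\vee(1\wedge b\ld a)=1. \]
A \emph{cyclic involutive} residuated lattice has a further constant $0$ such that $a':=a\ld0=0/a$ and $a''=a$. Then $'$ is a dual automorphism of the lattice, $0=1'$, $a\ld b=(b'a)'$ and $b/a=(ab')'$. The algebra is \emph{odd} if $0=1$. A totally ordered one is \emph{even} if $1$ covers $0$. Commutative involutive residuated chains are also called involutive FL$_e$-chains. Lattice bounds are not part of the signature.
\end{definition}

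\begin{definition}
For a complete chain $C$, let $\Q(C)$ be the residuated lattice of all maps $C\to C$ that preserve arbitrary joins. Maps are written on the right, ordered pointwise and multiplied by composition, so $y(fg)=(yf)g$. When $\Q(C)$ is regarded as an involutive algebra, its constant $0$ is the map $y\mapsto\bigvee\{x:x<y\}$ (see Proposition~\ref{p:Q}).
\end{definition}

\begin{definition}\label{d:var}
Let $\HH$ be the variety of prelinear residuated lattices satisfying the six equations below. An expression $u<v\Rightarrow s\le t$ abbreviates the equation
\[ (1\wedge u/v)\vee(1\wedge t/s)=1, \]
and for now the colon is a second symbol for $/$.
\begin{align}
x<y\ &\Rightarrow\ xb\cl a\le y(b/a), \tag{L1}\\
ybb^*<y\ &\Rightarrow\ ybc\cl a\le y(bc/a), \tag{L2}\\
yd^*<y\cl d\ &\Rightarrow\ y\le y\bigl(b^*a/(a\ld b)^*\bigr), \tag{L3}\\
y<x\ &\Rightarrow\ y\cl(a\ld b)\le(x\cl b)a, \tag{U1}\\
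y<(y\cl b)\cl b_*\ &\Rightarrow\ y\cl(a\ld cb)\le(y\cl cb)a, \tag{U2}\\
yd<y\cl d_*\ &\Rightarrow\ y\cl\bigl((b/a)_*\ld ab_*\bigr)\le y. \tag{U3}
\end{align}
Let $\VV$ be the variety of cyclic involutive residuated lattices that have a distributive lattice reduct and satisfy
\[ a\wedge a'\le0\le1. \]
Let $\Vo$ be the variety of odd members of $\VV$.
\end{definition}

Our main result, Theorem~\ref{t:main}, says that \emph{a residuated lattice embeds in some $\Q(C)$ if and only if it belongs to $\HH$}. Theorem~\ref{t:inv} says that \emph{a cyclic involutive residuated lattice embeds in some $\Q(C)$ if and only if it belongs to $\VV$}. The variety $\VV$ contains all lattice-ordered groups, Boolean algebras and Sugihara monoids. Its commutative chains are precisely those studied in \cite{JeneiGroup}, so it is the noncommutative, lattice-ordered form of that class. In the odd case a single group suffices as a building block: every countable member of $\Vo$ embeds in the Dedekind completion of the automorphism group of $\mathbb R$ (Corollary~\ref{c:real}). Finally, Corollary~\ref{c:dec} gives decision procedures for all three varieties, as Holland and McCleary \cite{HM} did for lattice-ordered groups.

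\section{Residuated lattices vs.\ maps of chains}

The identities in the first proposition are standard consequences of prelinearity. We prove them for completeness.

\begin{proposition}\label{p:pre}
\begin{enumerate}
\item Every prelinear residuated lattice satisfies $a(b\wedge c)=ab\wedge ac$ and $(b\wedge c)^*=b^*\vee c^*$.
\item Every member of $\VV$ is prelinear and satisfies $(1\wedge a)\vee(1\wedge a')=1$ and $b'a'\le(ab)'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $e=1\wedge b\ld c$ we have $(ab\wedge ac)e\le abe\le a(b\wedge c)$. For $e=1\wedge c/b$ we have $(b\wedge c)^*eb\le1$, so $(b\wedge c)^*e\le b^*$. Interchanging $b$ and $c$ and taking joins gives the nontrivial inequalities.

(2) Applying $'$ to $a\wedge a'\le0$ gives $1\le a\vee a'$, and distributivity gives the first equation. Since $ba'a\le b0\le b$, we have $(a/b)'=ba'\le b/a$. The first equation, applied to $a/b$, now gives one prelinearity law. The other follows because $\VV$ is closed under $\A\mapsto\A^\op$. Finally, $abb'a'\le a0a'\le aa'\le0$.
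\end{proof}

\begin{definition}
An \emph{$\A$-chain} is a chain $X$, whose elements we call points, with operations $x\mapsto xa$ and $x\mapsto x\cl a$ for each $a\in A$, such that
\begin{gather*}
xa\le y\iff x\le y\cl a,\qquad x1=x,\qquad x(ab)=(xa)b,\\
x(a\vee b)=xa\vee xb,\qquad x(a\wedge b)=xa\wedge xb.
\end{gather*}
It is \emph{faithful} if distinct elements of $A$ act differently. It is \emph{lawful} if the six implications (L1)--(U3) hold literally for all points $x,y$ and all $a,b,c,d\in A$. If $\A\in\VV$, it is \emph{tight} if
\begin{equation}\label{e:tight}
x<y\ \text{ implies }\ x\cl a\le ya',\qquad\text{equivalently,}\qquad xa<y\ \text{ implies }\ x\le ya'.
\end{equation}
\end{definition}

In every $\A$-chain both operations are isotone in the point, $y\cl ab=(y\cl b)\cl a$, and
\[ y(b/a)\le yb\cl a,\qquad (y\cl b)a\le y\cl(a\ld b). \]
We call $y$ \emph{lower exact} if the first inequality is an equality for all $a,b$, and \em{upper exact} \em if the second one is. A point with both properties is \emph{exact}.

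Reversing the order of $X$ and interchanging its two operations gives an $\A^\op$-chain, the \emph{dual} of $X$. Duality interchanges (L$i$) with (U$i$) and lower with upper exactness. It preserves tightness.

A complete chain $C$ will be viewed as a $\Q(C)$-chain, with $y\cl f=\max\{x:xf\le y\}$. Sending $f$ to the map $y\mapsto y\cl f$ identifies $\Q(C)^\op$ with $\Q(C^\partial)$, where $C^\partial$ is $C$ with the reverse order. So duality applies to these chains as well. Call $y\in C$ a \emph{lower limit} if $y=\bigvee\{x:x<y\}$; the least element is one. Write $x\lhd y$ if $x<y$, or if $x=y$ and $y$ is not a lower limit. Then $y=\bigvee\{x:x\lhd y\}$ for every $y$.

\begin{proposition}\label{p:Q}
Let $C$ be a complete chain.
\begin{enumerate}
\item Binary joins and meets in $\Q(C)$ are pointwise, and
\begin{equation}\label{e:res}
y(g/f)=\bigvee\{xg\cl f:\ x\lhd y\}.
\end{equation}
\item $\Q(C)$ is prelinear, and $C$ is a lawful $\Q(C)$-chain.
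\item $\Q(C)$ is cyclic involutive, with
\begin{equation}\label{e:neg}
yf'=\bigvee\{x: xf<y\}.
\end{equation}
It belongs to $\VV$, and $C$ is tight. It is odd if and only if $C$ is densely ordered.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An isotone map $h$ preserves all joins if and only if $yh=\bigvee_{x<y}xh$ at every lower limit $y$. On a chain this condition passes to pointwise binary joins and meets. Let $yh$ be the right side of \eqref{e:res}. Then $h$ is isotone. If $y$ is a lower limit and $x<y$, choose $z$ with $x<z<y$; then $xg\cl f\le zh$. Hence $h\in\Q(C)$, and clearly $hf\le g$. If $kf\le g$, then $yk=\bigvee_{x\lhd y}xk\le yh$. So $h=g/f$.

(2) Each $x$ satisfies $x\le xg\cl f$ or $x\le xf\cl g$. Thus \eqref{e:res} gives $1\le g/f\vee f/g$. Distributivity gives one prelinearity law, and duality gives the other. (L1) is immediate from \eqref{e:res}, and (U1) follows by duality.

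For (L2), suppose that $y(bc/a)<ybc\cl a$. By \eqref{e:res}, $y$ is a lower limit and $xbc<ybc$ for all $x<y$. For these $x$ we get $xb<yb$, so $x\le xb\cl b\le ybb^*$ by (L1). Hence $y\le ybb^*$.

For (L3), the premise and \eqref{e:res} show that $y$ is a lower limit. Put $e=b^*a$ and $g=(a\ld b)^*$. Given $v<y$, choose $v<u<x<y$. By (U1) and (L1),
\[ vg\le v\cl(a\ld b)\le(u\cl b)a\le xe, \]
so $v\le xe\cl g\le y(e/g)$. Taking the join over $v$ gives (L3). The laws (U2) and (U3) follow by duality.

(3) The involution is known; see \cite{GS,San}. Define $f'$ by \eqref{e:neg}. It preserves joins, and directly from the formula, $f'f\le0$ and $ff'\le0$. If $gf\le0$ and $x\lhd y$, then $xgf\le x0<y$, so $xg\le yf'$. Hence $g\le f'$, and therefore $f'=0/f$. It follows that $f\le f''$. If $x>yf$ then $xf'\ge y$, and this gives $f''\le f$. So $'$ is an antitone involution, and $gf\le0$ is equivalent in turn to $g\le f'$, to $f\le g'$ and to $fg\le0$.

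Tightness is read off from \eqref{e:neg}. In particular $yf<y$ implies $y\le yf'$, so $1\le f\vee f'$, that is, $f\wedge f'\le 0$. Finally $0\le1$, with equality exactly when every point is a lower limit.
\end{proof}

The next proposition tells us when an action preserves the residuals.

\begin{proposition}\label{p:compl}
Let $Y$ be an $\A$-chain with Dedekind--MacNeille completion $C$. There is a homomorphism $\rho:\A\to\Q(C)$ of lattice-ordered monoids such that $y\rho(a)=ya$ and $y\cl\rho(a)=y\cl a$ for $y\in Y$. It is injective if $Y$ is faithful.
\begin{enumerate}
\item Suppose that $Y$ is lawful, that every point which is not lower exact is the join of smaller points, and that every point which is not upper exact is the meet of larger points. Then $\rho$ preserves both residuals.
\item Suppose that $\A\in\VV$, that $Y$ is tight, and that every point $y$ with $y0=y$ is the join of smaller points. Then $\rho$ preserves $'$, hence also $0$ and the residuals.
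\end{enumerate}
\end{proposition}

\begin{proof}
For $p,q\in C$ put
\[ p\rho(a)=\bigvee\{ya: y\in Y,\ y\le p\},\qquad q\cl a=\bigwedge\{z\cl a: z\in Y,\ z\ge q\}. \]
As $Y$ is join-dense and meet-dense in $C$, we have $p\rho(a)\le q$ if and only if $p\le q\cl a$. So $\rho(a)\in\Q(C)$. Members of $\Q(C)$ are determined by their values on $Y$, and the first assertions follow.

(1) Clearly $\rho(b/a)\le\rho(b)/\rho(a)$. Let $h\rho(a)\le\rho(b)$, so that $yh\le yb\cl a$ for $y\in Y$. If $y$ is lower exact, this says $yh\le y(b/a)$. Otherwise $yh$ is the join of the $xh$ with $x<y$ in $Y$, and $xh\le xb\cl a\le y(b/a)$ by (L1). Hence $h\le\rho(b/a)$. The other residual is handled dually.

(2) Let $y\in Y$ and $z=ya'$. We show that $z=\bigvee\{p\in C:p\rho(a)<y\}$. If $p\rho(a)<y$, then by tightness every point of $Y$ below $p$ is below $z$, so $p\le z$. Conversely, $za\le y0\le y$, and if $za<y$ we are done. If $za=y$, then $z=zaa'\le z0\le z$, so $z$ is the join of the points $x<z$ of $Y$. Each of them satisfies $xa<y$, because $y\le xa$ would give $z\le xaa'\le x$.
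\end{proof}

\section{Two illustrative examples}

The first example shows that the representing chain may have to be much larger than the algebra. It suggests the construction of Section~\ref{s:enl}.

\begin{example}
Consider the Sugihara monoid $n<1<p$, in which all elements are idempotent, $np=pn=n$ and $p^*=n$. It acts faithfully on itself by multiplication, but no action on a finite chain preserves its residuals. Indeed, suppose that it is a subalgebra of the residuated lattice $\Q(C)$. Choose $y$ with $y<yp$, and put $w=yp$. Then
\[ wp^*=yn\le y<w\le w\cl p. \]
By \eqref{e:res}, $w$ is a lower limit, and it is not the least element. So $C$ is infinite. A representation is obtained on $[0,1]$, by letting $n$ send every point to $0$ and letting $p$ send every positive point to $1$.

Thus a failure of lower exactness at $w$ demands new points just below $w$. Each element of the algebra must then either move these points rigidly or collapse them. The work lies in making these choices consistently.
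\end{example}

The second example shows that preserving the residuals is a real restriction.

\begin{example}
Let $\A$ be a residuated chain in which $1$ is the greatest element and there are elements $x<y<1$. Examples are the three-element \L ukasiewicz and G\"odel chains. The lattice-ordered monoid of $\A$ is represented by the action of $\A$ on itself. But (L1) fails for $a=x$ and $b=1$, since $x/x=1$ and $y(1/x)=y$. By Theorem~\ref{t:main}, $\A$ embeds in no $\Q(C)$.
\end{example}

\section{Constructing $\A$-chains -- Partial enlargements}\label{s:enl}

As in the partial lexicographic products of \cite{JeneiHahn}, only some elements of a chain will be enlarged. Here the enlarged object is a chain on which the algebra acts, and the algebra itself is unchanged.

Throughout this section $\A$ is prelinear and $X$ is an $\A$-chain. The symbol $b^\dagger$ stands either for $b^*$ throughout or, if $\A\in\VV$, for $b'$ throughout. In both cases
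\begin{equation}\label{e:dag}
b^\dagger b\le1,\qquad (b\vee c)^\dagger=b^\dagger\wedge c^\dagger,\qquad (b\wedge c)^\dagger=b^\dagger\vee c^\dagger.
\end{equation}

\begin{definition}\label{d:adm}
Let $S\subseteq X$. Say that $b\in A$ is \emph{steep} at $y\in X$ if $yb\in S$ and $y\le ybb^\dagger$. Call $S$ \emph{admissible} if the following hold for all $x,y\in X$, $w\in S$ and $b,c\in A$.
\begin{enumerate}
\item[(S1)] $1$ is steep at $w$, and $xb<w$ implies $x\le wb^\dagger$.
\item[(S2)] If $b$ is steep at $y$ and $x<y$, then $xb<yb$.
\item[(S3)] If $b$ is steep at $y$, then $ybb^\dagger=y$ and $b^\dagger$ is steep at $yb$. In particular $y\in S$.
\item[(S4)] If $b^\dagger$ is steep at $w$, then $wb^\dagger b=w$.
\item[(S5)] $bc$ is steep at $y$ if and only if $b$ is steep at $y$ and $c$ is steep at $yb$.
\end{enumerate}
Let $J$ be a chain. The \emph{partial enlargement} $X[S,J]$ is obtained by inserting a copy $\{y_j:j\in J\}$ of $J$ immediately below each $y\in S$. The action on $X$ is kept, and
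\[ y_jb=\begin{cases}(yb)_j&\text{if $b$ is steep at $y$,}\\ yb&\text{otherwise.}\end{cases} \]
\end{definition}

Informally, $b$ is steep at $y$ when it is to be strictly increasing just below $y$.

\begin{theorem}\label{t:enl}
If $S$ is admissible, then $X[S,J]$ is an $\A$-chain. Both of its operations extend those of $X$, and $w_j\cl b=w_jb^\dagger$ for $w\in S$.
\end{theorem}

\begin{proof}
By (S1) and (S5) we have a monoid action. By (S2) each element acts isotonically.

\emph{Lattice operations.} Let $y\in S$. If $yb=yc$, then by \eqref{e:dag} $b\vee c$ is steep at $y$ exactly when both $b$ and $c$ are, and $b\wedge c$ is steep at $y$ exactly when at least one is. This is what is required. Next let $v=yb<yc=w$, so that $y_jb<y_jc$. If $w\in S$, then $y\le wb^\dagger$ by (S1), so $b\vee c$ is steep at $y$ exactly when $c$ is. If $w\notin S$, neither is. Also $y\not\le vc^\dagger$, since $vc^\dagger c\le v<yc$. So $b\wedge c$ is steep at $y$ exactly when $b$ is. Hence $y_j(b\vee c)=y_jc$ and $y_j(b\wedge c)=y_jb$.

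\emph{Adjoints.} For $w\in X$, the inequalities $y_jb\le w$, $yb\le w$, $y\le w\cl b$ and $y_j\le w\cl b$ are equivalent. So $w\cl b$ keeps its value.

Now let $w\in S$. We show that $\xi b\le w_j$ if and only if $\xi\le w_jb^\dagger$. The ``if'' part follows from $b^\dagger b\le1$. Suppose that $\xi b\le w_j$, where $\xi=x$ or $\xi=x_i$ with $x\in X$.

If $xb<w$, then $x\le wb^\dagger$ by (S1). By (S4) this inequality is strict when $b^\dagger$ is steep at $w$. In either case $\xi\le w_jb^\dagger$.

Otherwise we must have $xb=w$ and $\xi=x_i$ with $i\le j$, and $b$ must be steep at $x$. Then (S3) gives $w_jb^\dagger=x_j\ge\xi$.
\end{proof}

\section{Prime filters}

\emph{Outline of the proof of the embedding theorems.} In this section the equations of $\HH$ and $\VV$ are turned into properties of a faithful $\A$-chain. That chain usually lacks the limits required by Proposition~\ref{p:compl}. Sections~\ref{s:law} and~\ref{s:tight} supply them by partial enlargements, and completion then gives the embedding.

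The chain below is the usual one for Holland-type theorems; compare \cite{Holland,AE,GH}.

\begin{lemma}\label{l:prime}
Every prelinear $\A$ has a faithful $\A$-chain $X_\A$, countable if $A$ is countable, which is lawful if $\A\in\HH$ and tight if $\A\in\VV$.
\end{lemma}

\begin{proof}
By a filter we mean a submonoid of $\{a:a\le1\}$ that is upward closed in that set. For each $g<1$ choose a filter $F=F_g$ maximal among those omitting $g$.

We claim that $e_1\vee e_2=1$ implies $e_1\in F$ or $e_2\in F$. Otherwise, maximality gives $f\in F$ and $n\ge1$ with $(fe_1)^n\le g$ and $(fe_2)^n\le g$. In a word of length $2n$ in the two letters $fe_1,fe_2\le1$, one letter occurs at least $n$ times. Hence $f^{2n}=(fe_1\vee fe_2)^{2n}\le g$, a contradiction.

Write $s\le_Ft$ if $fs\le t$ for some $f\in F$, equivalently if $1\wedge t/s\in F$. This is a preorder, and it is total by the claim and prelinearity. Let $A/F$ be the associated chain, with classes $[s]$. If $fs\le t$, then $fs\le s\wedge t$ and $f(s\vee t)\le t$. So $s\mapsto[s]$ is a lattice homomorphism. Put $[s]a=[sa]$ and $[s]\cl a=[s/a]$. By residuation and Proposition~\ref{p:pre}(1), this makes $A/F$ an $\A$-chain.

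Let $X_\A$ be the ordinal sum of the chains $A/F_g$, in any order. If $a\not\le b$, then $[1]a\not\le[1]b$ in the summand for $g=1\wedge b/a$. So $X_\A$ is faithful. The conditions (L1), (U1) and \eqref{e:tight} are trivial for points in different summands, so it remains to examine a single summand.

By the claim, $(1\wedge u/v)\vee(1\wedge t/s)=1$ implies $[v]\le[u]$ or $[s]\le[t]$. Thus $A/F$ is lawful when $\A\in\HH$.

Let $\A\in\VV$ and $[s]a<[t]$. Then $1\wedge sa/t\notin F$. Since $(sa/t)'=t(sa)'$, Proposition~\ref{p:pre}(2) gives $f=1\wedge t(sa)'\in F$. Now $(sa)'s\le a'$, so $fs\le ta'$. Hence $[s]\le[t]a'$.
\end{proof}

\section{Enlarging a chain -- when it is lawful}\label{s:law}

In this section $\A$ is prelinear, $X$ is a lawful $\A$-chain, $b^\dagger=b^*$, and
\[ S=\{w\in X: wa^*<w\cl a\text{ for some }a\in A\}. \]
We use the identity $(c/b)/a=c/ab$ freely; in particular $b^*/a=(ab)^*$.

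\begin{lemma}\label{l:steep}
\begin{enumerate}
\item If $xa<w$, then $x\le wa^*$. Hence $wa^*<t\le w\cl a$ implies $ta=w$.
\item $b$ is steep at $y$ if and only if $y(b/a)<yb\cl a$ for some $a$.
\item If $b$ is steep at $y$, then $y(b/c)=ybc^*$ for all $c$.
\item $S$ is admissible, and every point outside $S$ is lower exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (L1) with $b=1$, we have $x\le xa\cl a\le wa^*$.

(2) Suppose that $y(b/a)<yb\cl a$. Since $ba^*\le b/a$, we get $yb\in S$. By (L2) with $c=1$, we get $y\le ybb^*$. Conversely, let $b$ be steep at $y$, and choose $a$ with $yba^*<yb\cl a$. Since $b^*(b/a)\le a^*$,
\[ y(b/a)\le ybb^*(b/a)\le yba^*<yb\cl a. \]

(3) Put $w=yb$ and $t=y(b/c)$, so that $wc^*\le t\le w\cl c$. Suppose that $wc^*<t$. Then $tc=w$ by (1), so $tcc^*<t$ and $c$ is not steep at $t$. By (2), for every $a$,
\[ w\cl a=t(c/a)=y(b/c)(c/a)\le y(b/a). \]
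This contradicts the steepness of $b$ at $y$.

(4) Condition (S1) follows from (1), and (S2) follows from (2) and (L1).

(S3). Let $b$ be steep at $y$, and put $w=yb$ and $z=wb^*\ge y$. Then $zb=w$, so $b$ is also steep at $z$, and (S2) forces $z=y$. Since $w\in S$, there is $a$ with $s:=w\cl a>wa^*$, and $sa=w$ by (1). Put $f=b^*b$. Then $wf=w$, so $saf=w$. As $saa^*<s$, (L2) and (2) show that $af$ is not steep at $s$. Because $saf=w\in S$, this means that $w(af)^*<s$. Now $(af)^*=b^*/ab^*$ and $sab^*=wb^*$, so
\[ w(b^*/ab^*)<s\le wb^*\cl ab^*. \]
By (2), $b^*$ is steep at $w$.

(S4). Let $b^*$ be steep at $w$, and put $x=wb^*\in S$. Choose $a$ with $s:=x\cl a>xa^*$. If $xb<w$, then $sab<w$. By (1) and (3) this gives $s\le w(ab)^*=w(b^*/a)=xa^*$, a contradiction. So $xb=w$.

(S5). Put $z=yb$ and $w=zc$. If $b$ is steep at $y$ and $c$ is steep at $z$, then $w\in S$ and $y\le zb^*\le wc^*b^*\le w(bc)^*$. So $bc$ is steep at $y$. Conversely, suppose that $y(bc/a)<w\cl a$. Since $z(c/a)\le y(bc/a)$, the element $c$ is steep at $z$, and $z\in S$ by (S3). By (L2), $y\le ybb^*$. So $b$ is steep at $y$.

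Finally, if $y$ is not lower exact, then some $b$ is steep at $y$ by (2), and $y\in S$ by (S3).
\end{proof}

\begin{lemma}\label{l:exact}
Every new point of $X[S,J]$ is exact, and $X[S,J]$ is lawful.
\end{lemma}

\begin{proof}
Let $y\in S$. We first note that
\begin{equation}\label{e:prof}
\text{if $y(e/c)=y(g/c)$ for all $c\in A$, then $y_je=y_jg$.}
\end{equation}
Indeed, $c=1$ gives $ye=yg$, and then Lemma~\ref{l:steep}(2) shows that $e$ is steep at $y$ exactly when $g$ is.

\emph{Lower exactness.} Put $w=yb$. Suppose that $b$ is not steep at $y$. Then $y(b/a)=w\cl a$ and $y((b/a)/c)=w\cl ca=(w\cl a)\cl c$ for all $c$. So $b/a$ is not steep at $y$, and $y_j(b/a)=w\cl a=y_jb\cl a$. If $b$ is steep at $y$, then Lemma~\ref{l:steep}(3) gives
\[ w(a^*/c)\le y(ba^*/c)\le y((b/a)/c)=w(ca)^*=w(a^*/c). \]
By \eqref{e:prof} and Theorem~\ref{t:enl}, $y_j(b/a)=y_jba^*=y_jb\cl a$.

\emph{Upper exactness.} Put $e=b^*a$ and $g=(a\ld b)^*$, so that $e\le g$. Since $y\in S$, (L3) gives $y\le y(e/g)$. Therefore
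\[ y(g/c)\le y(e/g)(g/c)\le y(e/c)\le y(g/c). \]
By \eqref{e:prof}, $y_je=y_jg$. By Theorem~\ref{t:enl} this says $(y_j\cl b)a=y_j\cl(a\ld b)$.

\emph{The laws.} They persist for points of $X$. At an exact point the conclusions of (L2) and (U2) hold, and the premises of (L3) and (U3) fail. If $x$ or $y$ is exact, then (L1) and (U1) follow from isotonicity.
\end{proof}

\begin{proposition}\label{p:lawext}
$X$ extends to an $\A$-chain satisfying the hypotheses of Proposition~\ref{p:compl}(1).
\end{proposition}

\begin{proof}
Form $X[S,\mathbb Q]$, and apply the dual construction to the result. This gives a lawful chain in which all new points are exact. The second step inserts points only immediately above points that are not upper exact, and these belong to $X$. So every point that is not lower exact still has a copy of $\mathbb Q$ immediately below it. Every point that is not upper exact has one immediately above it.
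\end{proof}

\section{Enlarging a chain -- when it is tight}\label{s:tight}

In this section $\A\in\VV$, $X$ is a tight $\A$-chain, and $b^\dagger=b'$. Note that always $ybb'\le y0\le y$.

\begin{lemma}\label{l:tight}
Let $Z\subseteq X$ be closed under both operations, and let $S=\{y\in Z:y0=y\}$. Then $S$ is admissible and $X[S,J]$ is tight.
\end{lemma}

\begin{proof}
Suppose that $ybb'=y$, and put $w=yb$. Then $wb'=y$ and $wb'b=w$. Hence $y0=y$ and $w0=w$, and $y\in Z$ if and only if $w\in Z$. It follows that $b$ is steep at $y$ if and only if $y\in Z$ and $ybb'=y$. This gives (S3) and (S4), and (S1) follows from tightness. For (S2), if $x<y$ and $xb=yb$, then $ybb'=xbb'\le x<y$.

For (S5), let $y\in Z$. If $ybb'=y$ and $ybcc'=yb$, then $ybc(bc)'\ge ybcc'b'=y$ by Proposition~\ref{p:pre}(2). Conversely, let $ybc(bc)'=y$. We have $c(bc)'\le b'$ and $(bc)'b\le c'$. Hence $y\le ybb'$ and $yb=ybc(bc)'b\le ybcc'$, as required.

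For tightness, let $\xi a<\eta$. If $\eta$ is new, then $\xi\le\eta\cl a=\eta a'$. If $\xi,\eta\in X$, use the tightness of $X$. Finally let $\xi=x_i$ and $\eta\in X$. Either $xa<\eta$, and then $x\le\eta a'$; or $xa=\eta$ with $a$ steep at $x$, and then $x=\eta a'$. In both cases $\xi\le\eta a'$.
\end{proof}

\section{Finite models}

We now compress a counterexample in $\Q(C)$ to a finite algebra. The method of following a term through finitely many points goes back to \cite{HM}; see also \cite{warps,GG}. Partial enlargements will let us treat all limit points uniformly.

\begin{definition}
A \emph{ruled chain} is a complete chain $E$ with a family of pairwise disjoint convex subsets, called \emph{edges}, each with a fixed isomorphism onto the real interval $(0,1)$. The remaining points are \emph{vertices}. A map $f\in\Q(E)$ is \emph{tame} if it sends vertices to vertices, and sends each edge either to a single vertex or onto an edge by the canonical isomorphism.
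\end{definition}

Both ends of an edge are vertices. For a point $q$ in an edge, let $\lceil q\rceil$ and $\lfloor q\rfloor$ be its upper and lower ends. For a vertex $q$, let $\lceil q\rceil=\lfloor q\rfloor=q$.

\begin{lemma}\label{l:tame}
The tame maps form a subalgebra $\mathbf T(E)$ of the involutive algebra $\Q(E)$. For tame $f$ the following hold.
\begin{enumerate}
\item If $y$ lies in an edge, then $yf'=y\cl f$ and $y\cl f'=yf$.
\item If $m$ lies in an edge, then $\lceil m\rceil f'=\lceil m\cl f\rceil$ and $\lfloor m\rfloor\cl f'=\lfloor mf\rfloor$.
\item If $y$ covers $z$, then $yf'=z\cl f$ and $z\cl f'=yf$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity is tame, and closure under products, joins and meets is clear. We use \eqref{e:neg} for $f'$. Suppose that an edge $I$ is the image of an edge $I_0$ under $f$. Then both $y\mapsto yf'$ and $y\mapsto y\cl f$ restrict to the canonical isomorphism $I\to I_0$. Any other edge $I$ misses the image of $f$. For $y\in I$, the set $\{x:xf<y\}$ then equals $\{x:xf\le y\}$ and does not depend on $y$. This set is a union of vertices and whole edges, so its join is a vertex. The last sentence also applies when $y$ is a vertex.

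So $f'$ is tame, and the first equation of (1) holds. The first equation of (3) is immediate from \eqref{e:neg}. Replacing $f$ by $f'$ gives the second equations. Claim (2) follows from (1), since $y\mapsto yf'$ preserves joins and $y\mapsto y\cl f'$ preserves meets.
\end{proof}

If $E$ has finitely many vertices and edges, then $\mathbf T(E)$ is finite. For $E=[0,n]$ with the integers as vertices, its elements correspond to the Delannoy paths in an $n\times n$ grid. The case $n=1$ is the Sugihara monoid of Section~3.

\begin{proposition}\label{p:fin}
If an equation of length $n$ fails in $\Q(C)$, then it fails in $\mathbf T(E)$ for a ruled chain $E$ with $O(n)$ vertices and edges. If $C$ is densely ordered, $E$ can be chosen densely ordered.
\end{proposition}

\begin{proof}
At linear cost we may assume that the equation is $1\le t$, where $t$ uses only $\wedge,\vee,\cdot,1$ and $'$. Fix a valuation in $\A=\Q(C)$ and a point $y\in C$ with $yt<y$.

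\emph{Step 1: making all maps tame.} Apply Lemma~\ref{l:tight} to the tight chain $C$, with $Z=C$ and $J=(0,1)$. Then apply its dual to the result, again with $Z=C$. This inserts a copy of $(0,1)$ immediately below each point of $C$ that covers no point, and immediately above each point of $C$ that has no cover. The resulting chain satisfies the hypotheses of Proposition~\ref{p:compl}(2). Hence $\rho$ embeds $\A$ in $\Q(K)$, where $K$ is its completion. Take the inserted copies as the edges of $K$.

Each $\rho(a)$ is tame. Indeed, by Definition~\ref{d:adm}, Theorem~\ref{t:enl} and their duals, both $q\mapsto qa$ and $q\mapsto q\cl a$ send each edge to a point of $C$, or canonically onto an edge. Suppose that $x\rho(a)=p$ lies in an edge $I$. Then $q\cl a<x\le p\cl a$ for all $q<p$ in $I$. So $q\mapsto q\cl a$ is not constant on $I$, and $x=p\cl a$ lies in an edge. Thus vertices go to vertices.

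\emph{Step 2: evaluating the term.} Let $P$ consist of the points of $C$ and the midpoints of the edges. It is closed under both operations. Each point of $C$ is the upper end of an edge or covers, in $K$, a point of $C$; the dual statement also holds. We compute $yt$ recursively, evaluating expressions $ps$ and $p\cl s$ with $p\in P$ and $s$ a subterm of $t$. For products we use
\[ p(s_1s_2)=(ps_1)s_2,\qquad p\cl s_1s_2=(p\cl s_2)\cl s_1. \]
For joins and meets we evaluate both arguments at $p$. For $'$ we use the applicable clause of Lemma~\ref{l:tame}, with $m$ a midpoint. Each occurrence of a subterm is evaluated once, so only $O(n)$ points appear.

\emph{Step 3: discarding the other points.} Let $D$ consist of the points that appear, the edges containing any of them together with their ends, and the two bounds of $K$. Then $D$ is closed under all joins and meets of $K$. Obtain $E$ from $D$ by inserting an edge into each covering pair of $D$ that is not a covering pair of $K$.

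Let $r:K\to D$ and $r_E:E\to D$ send each point to the least point of $D$ above it. If $f\in\rho(A)$ is the value of a variable, define $\bar f:E\to E$ by $x\bar f=r(r_E(x)f)$. This is a composite of join-preserving maps. It is tame, because $r$ and $r_E$ send vertices to vertices and send each edge outside $D$ to a single vertex. If $p$ and $pf$ lie in $D$, then $p\bar f=pf$. If $p$ and $p\cl f$ lie in $D$, then $x\bar f\le p$ is equivalent to $r_E(x)\le p\cl f$ and hence to $x\le p\cl f$; so $p\cl\bar f=p\cl f$.

The edges and covering pairs used in Step 2 are still edges and covering pairs in $E$. So the same computation is valid in $\mathbf T(E)$, and it gives $yt<y$ there. If $C$ is densely ordered, then $K$ has no covering pairs, and therefore $E$ has none.
\end{proof}

\section{The embedding theorems}

\begin{theorem}\label{t:main}
A residuated lattice embeds in $\Q(C)$ for some complete chain $C$ if and only if it is prelinear and satisfies the equations \textup{(L1)--(L3)} and \textup{(U1)--(U3)}.
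\end{theorem}

\begin{proof}
Let $\A\in\HH$. Lemma~\ref{l:prime} gives a faithful lawful $\A$-chain. Extend it by Proposition~\ref{p:lawext}. Proposition~\ref{p:compl}(1) then gives the embedding.

For the converse it suffices to show that $\Q(C)\in\HH$. By Proposition~\ref{p:Q}, $\Q(C)$ is prelinear and $C$ is lawful. We must pass from the six implications about points to the six equations. Let $u<v\Rightarrow s\le t$ be one of them, and suppose that the equation fails in $\Q(C)$ under some valuation. The lattice operations are pointwise, so there is $z\in C$ with
\[ z(u/v)<z,\qquad z(t/s)<z. \]
Form the lawful chain $C[S,\mathbb Q]$ of Lemma~\ref{l:exact}. Let $p=z$ if $z\notin S$, and let $p=z_j$ for some $j$ otherwise. Then $p$ is lower exact, $p(u/v)<p$ and $p(t/s)<p$. By lower exactness, $pu\cl v<p$ and $pt\cl s<p$. That is, $pu<pv$ and $pt<ps$.

Lower exactness also gives $p(e/a)=pe\cl a$ for all $e,a$. By induction, $pu,pv,ps,pt$ are therefore the values of the four expressions in the implication, when $x$ and $y$ are replaced by the points $px$ and $py$. This contradicts lawfulness.
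\end{proof}

\begin{theorem}\label{t:inv}
A cyclic involutive residuated lattice embeds in the involutive algebra $\Q(C)$ for some complete chain $C$ if and only if it is distributive and satisfies $a\wedge a'\le0\le1$. It is in addition odd if and only if $C$ is densely ordered.
\end{theorem}

\begin{proof}
Necessity and the last assertion follow from Proposition~\ref{p:Q}(3). Let $\A\in\VV$, and let $X=X_\A$ be the faithful tight chain of Lemma~\ref{l:prime}. Put $S=\{y\in X:y0=y\}$ and $Y=X[S,\mathbb Q]$. By Lemma~\ref{l:tight}, $Y$ is tight. Every point of $S$ and every new point is the join of smaller points. So Proposition~\ref{p:compl}(2) gives the embedding.
\end{proof}

\begin{remark}
A lattice-ordered group belongs to $\Vo$, with $a'=a^{-1}$. Its elements are sent to invertible maps, so Theorem~\ref{t:inv} contains Holland's theorem. Boolean algebras, with meet as multiplication, belong to $\VV$. Theorem~\ref{t:inv} thus gives a common representation of these two classes that preserves all operations; compare \cite{PT}.
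\end{remark}

\begin{remark}
An involutive FL$_e$-chain with $0\le1$ satisfies $1\le a\vee a'$ exactly when no element lies strictly between $0$ and $1$, that is, exactly when it is odd or even. Commutative prelinear residuated lattices are subdirect products of chains \cite{GJKO}. So the commutative members of $\VV$ are the subdirect products of the chains of \cite{JeneiGroup}. In particular, Theorem~\ref{t:inv} applies to every algebra covered by \cite{JeneiHahn}, with no condition on idempotents.
\end{remark}

In the odd case the representation can be expressed through a group. For totally ordered abelian groups, the algebra of Dedekind cuts was studied by Fornasiero and Mamino \cite{FM}. Here we use the lattice-ordered group $G=\operatorname{Aut}(\mathbb R,\le)$, viewed inside $\Q([-\infty,\infty])$. Let $\overline G$ be the set of members of this algebra that lie between two elements of $G$. Since $g'=g^{-1}$ for $g\in G$, the set $\overline G$ is a subalgebra.

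\begin{corollary}\label{c:real}
The lattice $\overline G$ is the Dedekind completion of $G$. For a countable cyclic involutive residuated lattice $\A$ the following are equivalent.
\begin{enumerate}
\item $\A$ is odd and distributive, and satisfies $a\wedge a'\le1$.
\item $\A$ embeds in $\Q([0,1])$.
\item $\A$ embeds in $\overline G$.
\end{enumerate}
In particular, $\Q([0,1])$ generates $\Vo$ as a quasivariety.
\end{corollary}

\begin{proof}
The lattice $\overline G$ is conditionally complete. We show that each $f\in\overline G$ is the join of the elements of $G$ below it. Applying $'$ then gives the dual statement. Let $g\le f$ with $g\in G$, and let $y,z$ be reals with $z<yf$. Choose $x<y$ with $z<xf$, and $m>y$ with $xf<mg$. Define $k\in G$ as follows. On $(-\infty,x]$ it is $g$ minus a nonnegative constant, chosen so that $xk<z$. On $[x,y]$ and $[y,m]$ it is affine, with $yk=z$ and $mk=xf$. On $[m,\infty)$ it is $g$ minus a constant. Then $k\le f$ and $yk=z$, as required.

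(1)$\Rightarrow$(2). The trivial algebra embeds as $\{1\}$. Otherwise the chain $Y$ in the proof of Theorem~\ref{t:inv} is countably infinite, and it is densely ordered because $S=X$. Its completion is therefore isomorphic to $[0,1]$.

(2)$\Rightarrow$(3). Extend each map by the identity outside $[0,1]$. The extension lies between the translations by $-1$ and $1$. By \eqref{e:neg}, this gives an embedding of $\Q([0,1])$ in $\overline G$.

(3)$\Rightarrow$(1) follows from Proposition~\ref{p:Q}(3). The last assertion holds because a failure of a quasi-equation is witnessed in a countable subalgebra.
\end{proof}

\begin{corollary}\label{c:dec}
Each of $\HH$, $\VV$ and $\Vo$ is generated by its finite members and has a coNP-complete equational theory.
\end{corollary}

\begin{proof}
By Theorems~\ref{t:main} and~\ref{t:inv}, an equation that fails in one of these varieties fails in some $\Q(C)$, with $C$ densely ordered in the odd case. By Proposition~\ref{p:fin} it fails in a finite member $\mathbf T(E)$ of the same variety, where $E$ has linear size. A tame map is given by a table on the vertices and edges, and the operations of $\mathbf T(E)$ can be computed from such tables in polynomial time. So failure is in NP.

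The lattice equations valid in any of the three varieties are exactly those of distributive lattices. Deciding these is coNP-complete \cite{HRB}, which gives the lower bound.
\end{proof}

We have not determined whether the equations in the basis of $\HH$ are independent.

\begin{thebibliography}{99}

\bibitem{AE} M. Anderson and C. C. Edwards, A representation theorem for distributive $\ell$-monoids, \emph{Canad. Math. Bull.} 27 (1984), 238--240.

\bibitem{CHH} P. Conrad, J. Harvey and C. Holland, The Hahn embedding theorem for abelian lattice-ordered groups, \emph{Trans. Amer. Math. Soc.} 108 (1963), 143--169.

\bibitem{FM} A. Fornasiero and M. Mamino, Arithmetic of Dedekind cuts of ordered Abelian groups, \emph{Ann. Pure Appl. Logic} 156 (2008), 210--244.

\bibitem{GG} N. Galatos and I. Gallardo, Distributive $\ell$-pregroups: generation and decidability, \emph{J. Algebra} 648 (2024).

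\bibitem{GH} N. Galatos and R. Hor\v c\'ik, Cayley's and Holland's theorems for idempotent semirings and their applications to residuated lattices, \emph{Semigroup Forum} 87 (2013), 569--589.

\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski and H. Ono, \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}, Elsevier, 2007.

\bibitem{warps} S. van Gool, A. Guatto, G. Metcalfe and S. Santschi, Deciding equations in the time warp algebra, \emph{Log. Methods Comput. Sci.} 20 (2024).

\bibitem{GS} M. J. Gouveia and L. Santocanale, The continuous weak order, \emph{J. Pure Appl. Algebra} 225 (2021); arXiv:1812.02329.

\bibitem{Hahn} H. Hahn, \"Uber die nichtarchimedischen Gr\"o\ss ensysteme, \emph{Sitzungsber. Kaiserl. Akad. Wiss. Wien} 116 (1907), 601--655.

\bibitem{Holland} W. C. Holland, The lattice-ordered group of automorphisms of an ordered set, \emph{Michigan Math. J.} 10 (1963), 399--408.

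\bibitem{HM} W. C. Holland and S. H. McCleary, Solvability of the word problem in free lattice-ordered groups, \emph{Houston J. Math.} 5 (1979), 99--105.

\bibitem{HRB} H. B. Hunt III, D. J. Rosenkrantz and P. A. Bloniarz, On the computational complexity of algebra on lattices, \emph{SIAM J. Comput.} 16 (1987), 129--148.

\bibitem{JeneiHahn} S. Jenei, The Hahn embedding theorem for a class of residuated semigroups, \emph{Studia Logica} 108 (2020); corrected version, arXiv:1910.01387.

\bibitem{JeneiGroup} S. Jenei, Group representation for even and odd involutive commutative residuated chains, \emph{Studia Logica} 110 (2022); arXiv:1910.01404.

\bibitem{PT} F. Paoli and C. Tsinakis, On Birkhoff's common abstraction problem, \emph{Studia Logica} 100 (2012), 1079--1105.

\bibitem{San} L. Santocanale, The involutive quantaloid of completely distributive lattices, in \emph{Relational and Algebraic Methods in Computer Science}, Springer, 2020; arXiv:1911.01085.

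\end{thebibliography}

\end{document}
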